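\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\SMod}{SMod}

\begin{document}
\title{Rigidity for Hyperelliptic Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the injections of finite index subgroups of the genus $g$ hyperelliptic mapping class group into the genus $g$ mapping class group. Up to the hyperelliptic involution, each of them is conjugation by a homeomorphism. These are also the only virtual embeddings between mapping class groups which lower the absolute value of the Euler characteristic by more than one, apart from sporadic cases.

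In every larger genus there are injections whose image is not hyperelliptic.
\end{abstract}
\maketitle

\section{Introduction}

A conjecture of Mirzakhani, recorded in \cite{AS1}, predicts that homomorphisms between mapping class groups with infinite image come from manipulations of surfaces. Lifting through a covering is one such manipulation. It is usually defined only on a subgroup of finite index, so it is natural to pose the problem for these subgroups.

The classical example is due to Birman and Hilden \cite{BH}. Let $\Sigma_g$ be the closed oriented surface of genus $g\geq2$, and let $\iota$ be a hyperelliptic involution. Its centralizer is the \emph{hyperelliptic mapping class group} $\SMod(\Sigma_g)<\Mod(\Sigma_g)$, and $\SMod(\Sigma_g)/\langle\iota\rangle$ is the mapping class group of the sphere $S_{2g+2}$ with $2g+2$ punctures. Hence a finite index subgroup of $\Mod(S_{2g+2})$ embeds in $\Mod(\Sigma_g)$. We prove that this can happen in only one way.

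\begin{theorem}[Rigidity]\label{thm:rigid}
Let $g\geq 2$, let $\Gamma<\SMod(\Sigma_g)$ have finite index, and let $f\colon\Gamma\to\Mod(\Sigma_g)$ be an injective homomorphism. Then there are a homeomorphism $\psi$ of $\Sigma_g$, possibly reversing orientation, and a homomorphism $\varepsilon\colon\Gamma\to\Z/2$ such that
\[ f(\gamma)=\psi\,\gamma\,\iota^{\varepsilon(\gamma)}\,\psi^{-1}\qquad\text{for all }\gamma\in\Gamma. \]
The same holds for any $\Gamma<\SMod(\Sigma_g)$ which contains a nontrivial power of the Dehn twist about each nonseparating $\iota$--invariant curve.
\end{theorem}

In particular, $f$ is a conjugation on a subgroup of index at most two. The factor $\iota^\varepsilon$ cannot be omitted: if $\iota\notin\Gamma$, then every choice of $\varepsilon$ defines an injection. The theorem has the following consequence for families of curves.

\begin{corollary}\label{cor:families}
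Let $B$ be a connected finite \'etale cover of the moduli stack of complex hyperelliptic curves of genus $g$. If a family of smooth genus $g$ curves over $B$ has monodromy with finite kernel, then its fiber over each $b\in B$ is the hyperelliptic curve corresponding to $b$.
\end{corollary}

Injections of finite index subgroups of mapping class groups have been classified when the complexity of the target, that is the number of curves in a pants decomposition, is at most that of the source \cite{BeM,BM,Sha}. This covers the case $g=2$ of Theorem~\ref{thm:rigid}. Subgroups containing powers of all Dehn twists \cite{AS2} and finite index subgroups of handlebody groups \cite{Hen} are also known to inject into their ambient mapping class group only by conjugation. In all of these cases the source contains an Abelian group of the largest rank that the target allows. In Theorem~\ref{thm:rigid} the two ranks are $2g-1$ and $3g-3$.

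For homomorphisms defined on an entire braid group much more is known, by work of Castel \cite{Cas}, Chen--Mukherjea \cite{CM} and De Pool--Huxford--Minahan--Schillewaert \cite{DHMS}. These arguments use braid relations, the conjugacy of the standard generators, or periodic elements. None of these is available in a general subgroup of finite index.

The work closest to ours is that of Katayama and Kuno \cite{KK1,KK2}, who study when virtual embeddings exist. They prove in \cite{KK1} that a finite index subgroup of $\Mod(S_n)$ embeds in $\Mod(\Sigma_g)$ exactly when $n\leq 2g+2$. We determine the embeddings in the extremal case, and we may allow the target to have punctures.

\begin{theorem}[Covers]\label{thm:covers}
Let $n\geq 6$, and let $\Gamma<\Mod(S_n)$ contain a nontrivial power of every half twist. Suppose that $f\colon\Gamma\to\Mod(\Sigma)$ is injective, where $\Sigma$ is a surface with $|\chi(\Sigma)|\leq n-4$.

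Then $n=2g+2$ is even, $\Sigma$ is closed of genus $g$, and there is a double cover $\Sigma\to S^2$ branched over the punctures of $S_n$ such that $f(\gamma)$ is a lift of $\gamma$ for every $\gamma\in\Gamma$.
\end{theorem}

\begin{corollary}\label{cor:euler}
Let $S$ have complexity at least two, and suppose that $|\chi(\Sigma)|\leq|\chi(S)|-2$. If a finite index subgroup of $\Mod(S)$ injects into $\Mod(\Sigma)$, then $S=S_{2g+2}$, $\Sigma=\Sigma_g$, and the injection is given by lifting to a hyperelliptic cover.
\end{corollary}

The genus of the target in Theorem~\ref{thm:rigid} cannot be raised. The embeddings which show this are of a known kind (compare \cite{KK2}).

\begin{theorem}[Flexibility]\label{thm:flexible}
For all $h>g\geq2$ there is an injection of a finite index subgroup of $\SMod(\Sigma_g)$ into $\Mod(\Sigma_h)$ such that no finite index subgroup of the image is conjugate into $\SMod(\Sigma_h)$.
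\end{theorem}

We do not classify the injections for $h>g$.

\subsection*{Methods of Proof}
We follow the scheme of Ivanov \cite{Iva2}: we find the images of twists, prove that the resulting map on curves is geometric, and then recover the homomorphism.

The first step is the main one, and it occupies Section~\ref{sec:chains}. Since the ranks of Abelian subgroups differ, we count Euler characteristic instead. A priori, the image of a twist has many Nielsen--Thurston components. Along a chain of arcs through all punctures of $S_n$, one can select one component for each arc so that consecutive ones fail to commute. This selection, and the bound on the length of the resulting sequence, are due to Katayama--Kuno \cite{KK1}, building on Kim--Koberda \cite{KiK}. We reprove both in the form needed to study equality.

A single sequence of maximal length need not be a standard chain of curves. However, its two ends are very constrained, and any two adjacent arcs form the end of some chain. By varying the chain we exclude all further components and determine the intersection numbers.

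In Section~\ref{sec:arcs} we show that the map from arcs to curves obtained in this way is a hyperelliptic lift. The rigidity statements are deduced in Section~\ref{sec:groups}, and Section~\ref{sec:flexible} contains the proof of Theorem~\ref{thm:flexible}.

\section{Preliminaries}

Surfaces are connected, orientable, of finite type and of negative Euler characteristic. They may have punctures, but only subsurfaces have boundary. The group $\Mod(\Sigma)$ consists of orientation preserving mapping classes. Curves are simple, closed and essential. Curves, arcs and subsurfaces are considered up to isotopy, and are called \emph{disjoint} if they have disjoint representatives. We write $i(\cdot,\cdot)$ for geometric intersection number.

\subsection{Twists and subsurfaces}
Nontrivial powers of Dehn twists $T_\alpha$ and $T_\beta$ commute only if $i(\alpha,\beta)=0$, and are equal only if $\alpha=\beta$ \cite[Section~3.3]{FM}. We also use the following special case of \cite[Proposition~3.4]{FM}:
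\begin{equation}\label{eq:twist}
i(\alpha,\delta)=0\quad\Longrightarrow\quad i(T_\beta^k\alpha,\delta)=|k|\,i(\alpha,\beta)\,i(\beta,\delta).
\end{equation}

Put $e(Y)=-\chi(Y)$. If $Y\subset Y'$ are essential subsurfaces, then $e(Y')-e(Y)$ is the sum of the values of $e$ on the components of $Y'-Y$. Each of these values is nonnegative, and it vanishes only for annuli.

Consider curves in minimal position whose union is connected. The subsurface that they \emph{fill} is a regular neighborhood of their union, together with all complementary disks and once-punctured disks. A curve or subsurface which is disjoint from each of the curves is disjoint from the subsurface they fill.

\subsection{Pieces of mapping classes}
A \emph{piece} is a nontrivial power of a Dehn twist, or a mapping class which is supported on a connected essential subsurface and is pseudo-Anosov there. Its \emph{support} is the corresponding annulus or subsurface. Two pseudo-Anosov pieces are \emph{parallel} if they have the same support and have nontrivial powers which agree up to twists about its boundary. This is an equivalence relation. We need the following standard facts \cite{BLM,Iva1,McC}.

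\begin{proposition}\label{prop:NT}\
\begin{enumerate}[i)]
\item Every mapping class has a nontrivial power which is a product of pieces with pairwise disjoint supports.
\item If two such products commute, then a factor of the first and a factor of the second either have disjoint supports or are parallel.
\item Two pseudo-Anosov pieces with the same attracting lamination are parallel.
\end{enumerate}
\end{proposition}

We call two pieces \emph{linked} if their supports are not disjoint and they are not parallel. This is unchanged if we replace a piece by a power or by a parallel piece. Pieces which are not linked have commuting nontrivial powers. The next lemma is a version of \cite[Lemma~2.3]{KiK}.

\begin{lemma}\label{lem:shadow}
Given finitely many pieces, one can choose a curve in the support of each of them so that two pieces are linked if and only if their curves intersect.
\end{lemma}

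\begin{proof}
For a power of a twist, take its core curve. In each parallelism class of pseudo-Anosov pieces choose one member $u$ and one non-peripheral curve $\alpha$ in its support, and assign $u^N(\alpha)$ to the whole class. Pieces which are not linked then receive disjoint curves.

As $N\to\infty$, the curve $u^N(\alpha)$ converges projectively to the attracting lamination $\lambda$ of $u$, which fills the support of $u$. A curve or minimal lamination having intersection number zero with $\lambda$ is either equal to $\lambda$ or disjoint from this support. By Proposition~\ref{prop:NT}~iii), the limiting laminations or core curves of two linked pieces therefore intersect. Intersection number is continuous, so any large $N$ works.
\end{proof}

\subsection{Arcs and hyperelliptic groups}\label{sec:hyp}
Let $n\geq6$. An \emph{arc} in $S_n$ is a simple arc joining two distinct punctures. Disjoint arcs are required to have no common endpoint. Two arcs are \emph{adjacent} if they share exactly one endpoint and do not meet otherwise. We write $H_a$ for the half twist about $a$. Its square is the Dehn twist about the curve $\delta_a$ surrounding $a$, and $\delta_a$ determines $a$.

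A \emph{full chain} is a sequence of arcs $a_1,\dots,a_{n-1}$ in which consecutive arcs are adjacent and all other pairs are disjoint. The half twists about the arcs of a full chain generate $\Mod(S_n)$. The complement of two adjacent arcs is a punctured disk. Hence any two adjacent arcs, in either order, are the first two arcs of a full chain, and also the last two arcs of one.

A \emph{chain of curves} is a sequence of curves in which consecutive ones intersect once and all other pairs are disjoint. A regular neighborhood of a chain of $m$ curves has genus $\lfloor m/2\rfloor$. It has one boundary component if $m$ is even and two if $m$ is odd. Any two chains $c_1,\dots,c_{2g+1}$ in $\Sigma_g$ differ by a homeomorphism, since the complement of such a chain consists of two disks. For such a chain:
\begin{enumerate}[(C1)]
\item the only curve disjoint from $c_1,\dots,c_{2g-1}$ is $c_{2g+1}$;
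\item the complement of a neighborhood of $c_4\cup\dots\cup c_{2g+1}$ is the one-holed torus filled by $c_1$ and $c_2$.
\end{enumerate}

Now let $n=2g+2$ and fix an orientation preserving double branched cover $p\colon\Sigma_g\to S^2$ with deck transformation $\iota$. The preimage $\tilde a$ of an arc $a$ is a nonseparating invariant curve, and $H_a$ lifts to $T_{\tilde a}$. A full chain lifts to a chain of $2g+1$ curves. There is an orientation reversing homeomorphism which preserves each of these curves: lift the reflection in a circle containing the full chain.

\section{Weak chains and images of twists}\label{sec:chains}

Throughout this section, $n$, $\Gamma$, $\Sigma$ and $f$ satisfy the hypotheses of Theorem~\ref{thm:covers}. We put $m=n-1$, so that
\[ m\geq5\qquad\text{and}\qquad e(\Sigma)\leq m-3. \]
For each arc $a$ choose a nontrivial power $t_a\in\Gamma$ of the twist about $\delta_a$ such that $f(t_a)$ is a product of pieces with disjoint supports. Let $P(a)$ be the set of these pieces. If $a$ and $b$ are disjoint, then no element of $P(a)$ is linked with an element of $P(b)$, by Proposition~\ref{prop:NT}~ii).

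The first lemma corresponds to the path lifting property in \cite{KK1}.

\begin{lemma}\label{lem:thread}
For every full chain $a_1,\dots,a_m$ there are pieces $u_j\in P(a_j)$ such that $u_j$ and $u_{j+1}$ are linked for all $j<m$.
\end{lemma}

\begin{proof}
Write $t_j=t_{a_j}$ and $\delta_j=\delta_{a_j}$. After raising all $t_j$ and all their pieces to a common power, we may assume that any two of these pieces which are not linked commute.

Put $R_1=P(a_1)$, and let $R_j$ consist of those pieces in $P(a_j)$ which are linked with some piece in $R_{j-1}$. We have to show that $R_m$ is not empty. Write $f(t_j)=U_jV_j$, where $U_j$ is the product of the pieces in $R_j$ and $V_j$ is the product of the others. Then $V_j$ commutes with $U_{j-1}$ by the definition of $R_j$. It commutes with $U_k$ for $k\leq j-2$ because $a_k$ and $a_j$ are disjoint.

Define $x_1=t_1$ and $x_j=t_jx_{j-1}t_j^{-1}$. By induction,
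\[ f(x_j)=U_jf(x_{j-1})U_j^{-1}\in\langle U_1,\dots,U_j\rangle . \]
If $R_m$ were empty, then $f(t_m)=V_m$ would commute with $f(x_{m-1})$. Since $f$ is injective, $t_m$ would commute with $x_{m-1}$.

The element $x_j$ is a nontrivial power of the twist about the curve $\eta_j=t_j\cdots t_2(\delta_1)$, which is disjoint from $\delta_k$ for $k\geq j+2$. The curve $\eta_1=\delta_1$ intersects $\delta_2$. If $\eta_{j-1}$ intersects $\delta_j$, then $\eta_j=t_j(\eta_{j-1})$ intersects $\delta_{j+1}$ by \eqref{eq:twist}. So $\eta_{m-1}$ intersects $\delta_m$, and $x_{m-1}$ does not commute with $t_m$.
\end{proof}

\begin{definition}
A \emph{weak chain} is a sequence of curves in which consecutive ones intersect and all other pairs are disjoint.
\end{definition}

Lemmas~\ref{lem:thread} and~\ref{lem:shadow} produce from any full chain a weak chain $c_1,\dots,c_m$ in $\Sigma$, with $c_j$ in the support of $u_j$. We say that it \emph{lies over} the full chain.

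\begin{lemma}\label{lem:count}
Let $c_1,\dots,c_m$ be a weak chain in $\Sigma$, and let $F_j$ be the subsurface filled by $c_1,\dots,c_j$. Then $e(\Sigma)=m-3$, and $e(F_j)=j-1$ for $2\leq j\leq m-2$. Each of the pairs $c_1,c_2$ and $c_{m-1},c_m$ fills a one-holed torus.
\end{lemma}

\begin{proof}
We claim that $e(F_{j+1})>e(F_j)$ for $2\leq j\leq m-3$. If not, then $F_{j+1}-F_j$ consists of annuli. So each component of $\Sigma-F_j$ is either an annulus contained in $F_{j+1}$, or meets $F_{j+1}$ only in collars of its boundary. The curve $c_{j+2}$ is disjoint from $F_j$ and intersects $c_{j+1}\subset F_{j+1}$. It must therefore lie in a component of the first kind, and so it is isotopic into $\partial F_j$. But $c_{j+3}$ is disjoint from $F_j$ and intersects $c_{j+2}$. This proves the claim.

We now have
\[ 1\leq e(F_2)<e(F_3)<\dots<e(F_{m-2})\leq e(\Sigma)\leq m-3, \]
which forces the stated values. A proper subsurface with $e=1$ which contains intersecting curves is a one-holed torus. This applies to $F_2$, and reversing the weak chain gives the assertion for $c_{m-1},c_m$.
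\end{proof}

\begin{lemma}\label{lem:multitwist}
For every arc $a$, the element $f(t_a)$ is a multitwist.
\end{lemma}

\begin{proof}
Choose a full chain with $a_m=a$, pieces $u_j$ as in Lemma~\ref{lem:thread}, and a corresponding weak chain. Suppose that $u\in P(a)$ is pseudo-Anosov with support $Y$. It is not linked with any of $u_1,\dots,u_{m-2}$. It is not parallel to any of them either, because each of them is linked with another one. Thus $Y$ is disjoint from $c_1,\dots,c_{m-2}$, and hence from $F_{m-2}$. This is impossible, since $e(Y)>0$ and $e(F_{m-2})=e(\Sigma)$.
\end{proof}

Let $L(a)$ be the multicurve about which $f(t_a)$ twists. If $a$ and $b$ are disjoint, then so are $L(a)$ and $L(b)$. A weak chain over $a_1,\dots,a_m$ satisfies $c_j\in L(a_j)$.

\begin{lemma}\label{lem:torus}
Let $a$ and $b$ be adjacent. There is exactly one pair of intersecting curves $\alpha\in L(a)$, $\beta\in L(b)$. This pair fills a one-holed torus.
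\end{lemma}

\begin{proof}
Choose a full chain with $a_{m-1}=a$ and $a_m=b$, and a weak chain over it. By Lemma~\ref{lem:count}, the curves $c_{m-1}$ and $c_m$ fill a one-holed torus $T$. It is disjoint from $F_{m-3}$, and $e(\Sigma)-e(F_{m-3})=1$. Hence $T$ is the only component of $\Sigma-F_{m-3}$ which is not an annulus.

All curves of $L(a)$ and $L(b)$ are disjoint from $F_{m-3}$. If $\alpha\in L(a)$ and $\beta\in L(b)$ intersect, then both are non-peripheral curves in $T$. Two disjoint non-peripheral curves in a one-holed torus are isotopic. As $\alpha$ is disjoint from $c_{m-1}$ and $\beta$ is disjoint from $c_m$, we get $\alpha=c_{m-1}$ and $\beta=c_m$.
\end{proof}

Consequently, in a weak chain over a full chain \emph{every} two consecutive curves fill a one-holed torus. This lets us compute intersection numbers.

\begin{lemma}\label{lem:once}
The curves $\alpha$ and $\beta$ of Lemma~\ref{lem:torus} intersect exactly once.
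\end{lemma}

\begin{proof}
This time choose a full chain with $a_1=a$ and $a_2=b$, and a weak chain over it. Then $c_1=\alpha$ and $c_2=\beta$. The subsurface $F_3$ has positive genus and $e(F_3)=2$. It is not all of $\Sigma$, since it is disjoint from $c_5$. So it is a torus with two holes, where a hole is a boundary component or a puncture. Fill in the holes to obtain a closed torus with two marked points, and keep $c_1,c_2,c_3$ in minimal position in the complement of these points.

Each of the pairs $c_1,c_2$ and $c_2,c_3$ fills a one-holed torus in $F_3$. Thus all three curves are essential in the closed torus, and for each pair all intersection points have the same sign. The disjoint curves $c_1$ and $c_3$ cut the closed torus into two annuli. They are not isotopic in $\Sigma$, because $c_4$ intersects only one of them. So each annulus contains one marked point.

By the condition on signs, $c_2$ meets $c_1$ and $c_3$ alternately, say $k$ times each. The complement of $c_2$ in the closed torus is an annulus. It is divided into $2k$ cyclically ordered quadrilaterals, which are separated alternately by arcs of $c_1$ and arcs of $c_3$.

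Since $c_1$ and $c_2$ fill a torus with only one hole, the marked points lie in the same component of the complement of $c_1\cup c_2$. Such a component consists of two quadrilaterals which share an arc of $c_3$. For the same reason, the marked points lie in a union of two quadrilaterals which share an arc of $c_1$. If $k\geq2$, then two such unions have at most one quadrilateral in common. Both marked points would lie in this quadrilateral, although they are separated by $c_1\cup c_3$. Hence $k=1$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop:twists}
We have $n=2g+2$ and $\Sigma=\Sigma_g$ for some $g\geq2$. For every arc $a$, the element $f(t_a)$ is a nontrivial power of the Dehn twist about a single curve $c(a)$. The map $c$ is injective, sends disjoint arcs to disjoint curves, and sends adjacent arcs to curves intersecting once.
\end{proposition}

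\begin{proof}
Choose a full chain with $a_m=a$ and a weak chain over it. By Lemmas~\ref{lem:torus} and~\ref{lem:once}, this is a chain of $m$ curves. If $\Sigma$ has genus $g$ and $r$ punctures, then $g\geq\lfloor m/2\rfloor$, and so
\[ m-3=2g-2+r\geq 2\lfloor m/2\rfloor-2+r. \]
This forces $r=0$ and $m=2g+1$.

Every curve of $L(a)$ is disjoint from $c_1,\dots,c_{2g-1}$, and hence equals $c_{2g+1}$ by (C1). This defines $c(a)$. The assertions on intersections have already been shown. If $c(a)=c(b)$, then $t_a$ and $t_b$ have a common nontrivial power by the injectivity of $f$. Thus $\delta_a=\delta_b$ and $a=b$.
\end{proof}

\section{Rigidity of maps from arcs to curves}\label{sec:arcs}

This section does not involve the homomorphism $f$. We use the cover $p$ and the notation $\tilde a$ from Section~\ref{sec:hyp}.

\begin{theorem}\label{thm:arcs}
Let $c$ be an injective map from arcs in $S_{2g+2}$ to curves in $\Sigma_g$, where $g\geq2$. Suppose that it sends disjoint arcs to disjoint curves and adjacent arcs to curves intersecting once. Then there is a homeomorphism $\psi$ of $\Sigma_g$ with $c(a)=\psi(\tilde a)$ for every arc $a$.
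\end{theorem}

\begin{proof}
By assumption, $c$ maps every full chain to a chain of $2g+1$ curves. We compare these chains in three steps.
\begin{description}
\item[The sign of an adjacent pair]
Let $a,b$ be adjacent, and extend them to a full chain with $a_1=a$ and $a_2=b$. The two arcs $H_a^{\pm1}(b)$ are distinct. They are adjacent to both $a$ and $b$, and are disjoint from $a_4,\dots,a_{2g+1}$. By (C2), their images lie in the one-holed torus filled by $c(a)$ and $c(b)$. In this torus the only curves which intersect both $c(a)$ and $c(b)$ once are $T_{c(a)}^{\pm1}c(b)$. As $c$ is injective, there is a unique sign $s(a,b)$ with
\begin{equation}\label{eq:sign}
c(H_a^{k}b)=T_{c(a)}^{\,k\,s(a,b)}c(b)\qquad\text{for }k=\pm1.
\end{equation}
We have $H_a^kb=H_b^{-k}a$ for $k=\pm1$, and the same identity holds for Dehn twists about curves intersecting once. Therefore $s(a,b)=s(b,a)$.

\item[The sign of a full chain]
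Let $a,b,d$ be three consecutive arcs in a full chain. The arcs $H_b(a)$ and $H_b(d)$ are disjoint, so their images are disjoint. By \eqref{eq:sign} and \eqref{eq:twist},
\[ 0=i\big(T_{c(b)}^{\,s(b,a)-s(b,d)}c(a),\,c(d)\big)=|s(b,a)-s(b,d)|. \]
Thus all consecutive pairs in a full chain have the same sign.

\item[Propagation]
Call a full chain $A=(a_1,\dots,a_{2g+1})$ \emph{good} if $c(a_j)=\tilde a_j$ for all $j$ and its sign is $+1$. Fix a full chain $A_0$. After composing $c$ with a homeomorphism, the first condition holds for $A_0$. If the sign is $-1$, compose further with an orientation reversing homeomorphism which preserves each curve in the lift of $A_0$. This changes all signs. So we may assume that $A_0$ is good.

Suppose that $A$ is good, and let $A'=H_{a_j}^k(A)$ with $k=\pm1$. Only the arcs $b$ of $A$ adjacent to $a_j$ are moved. For $b'=H_{a_j}^k(b)$, equation \eqref{eq:sign} gives
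\[ c(b')=T_{\tilde a_j}^k\tilde b=\widetilde{b'}. \]
Moreover $c(H_{a_j}^{-k}b')=c(b)=T_{c(a_j)}^{-k}c(b')$, so that $s(a_j,b')=+1$. Hence $A'$ is good.

It follows that if $w(A_0)$ is good and $H$ is the half twist about an arc of $A_0$, then $wH^{\pm1}(A_0)$ is good. These half twists generate $\Mod(S_{2g+2})$, so every translate of $A_0$ is good. Every arc occurs in such a translate. Thus $c(a)=\tilde a$ for all $a$.\qedhere
\end{description}
\end{proof}

\section{Rigidity for the sphere and hyperelliptic groups}\label{sec:groups}

It remains to pass from curves to mapping classes.

\begin{lemma}\label{lem:kernel}
If $\phi\in\Mod(\Sigma_g)$ fixes $\tilde a$ for every arc $a$, then $\phi\in\{1,\iota\}$.
\end{lemma}

\begin{proof}
Consider the lift of a full chain. Since $\phi$ preserves algebraic intersection numbers, it either preserves the orientations of all these curves or reverses all of them. The involution $\iota$ reverses all of them, so after composing with $\iota$ if necessary we are in the first case. A representative of $\phi$ then preserves every vertex and every oriented edge of the union of the curves. The complementary regions are disks, so $\phi$ is trivial by the Alexander method \cite[Section~2.3]{FM}.
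\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
By Proposition~\ref{prop:twists} we have $n=2g+2$ and $\Sigma=\Sigma_g$. By Theorem~\ref{thm:arcs}, after conjugating $f$ by a homeomorphism, $f(t_a)$ is a nontrivial power of $T_{\tilde a}$ for every arc $a$.

Let $\gamma\in\Gamma$, and let $\tilde\gamma$ be one of its two lifts under $p$. The elements $\gamma t_a\gamma^{-1}$ and $t_{\gamma(a)}$ have a common nontrivial power. Applying $f$ shows that the twists about $f(\gamma)(\tilde a)$ and $\tilde\gamma(\tilde a)$ have a common nontrivial power, so these curves are equal. By Lemma~\ref{lem:kernel}, $f(\gamma)$ is $\tilde\gamma$ or $\tilde\gamma\iota$. Both are lifts of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\Gamma_0$ be the intersection of $\Gamma$ with a torsion-free finite index subgroup of $\Mod(\Sigma_g)$. It projects injectively to $\Mod(S_{2g+2})$, and its image contains a nontrivial power of every half twist. Apply Proposition~\ref{prop:twists} and Theorem~\ref{thm:arcs} to this image. After conjugating $f$ by a homeomorphism, we may assume that for each arc $a$ it sends some power of $T_{\tilde a}$ to a nontrivial power of $T_{\tilde a}$.

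Every $\gamma\in\Gamma$ permutes the curves $\tilde a$. As in the previous proof, conjugating twist powers by $\gamma$ gives $f(\gamma)(\tilde a)=\gamma(\tilde a)$ for all $a$. Hence $f(\gamma)=\gamma\iota^{\varepsilon(\gamma)}$ for some $\varepsilon(\gamma)\in\Z/2$. Since $\iota$ commutes with $\Gamma$, the map $\varepsilon$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euler}]
Let $G_k$ be the group with generators $x_1,\dots,x_k$ and relations $[x_j,x_l]=1$ for $|j-l|\geq2$. By \cite[Theorem~1.3]{KK1}, it embeds in $\Mod(\Sigma)$ only if $k\leq e(\Sigma)+3$. By the same theorem, if $S$ has positive genus and complexity at least two, then $G_{e(S)+2}$ embeds in $\Mod(S)$. Taking powers of the generators, it then embeds in every finite index subgroup. So if $S$ had positive genus, we would get $e(\Sigma)\geq e(S)-1$, contrary to the hypothesis.

Thus $S=S_n$ with $n\geq5$, and $e(\Sigma)\leq n-4$. If $n=5$, then $\Mod(\Sigma)$ is virtually free, whereas every finite index subgroup of $\Mod(S_5)$ contains $\Z^2$. So $n\geq6$, and Theorem~\ref{thm:covers} applies.
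\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
We use two classical facts about holomorphic families of curves. First, by stable reduction and the Picard--Lefschetz formula, the monodromy of a family over a punctured disk has a positive power which is a product of right Dehn twists about disjoint curves. Second, over a Riemann surface of finite type, a family is non-isotrivial exactly when its monodromy is infinite, and it is then determined by its monodromy \cite{IS,McM}.

We may replace $B$ by a further finite cover. So assume that $B$ is a variety whose fundamental group $\Gamma<\SMod(\Sigma_g)$ is torsion-free. The monodromy $f$ of the given family is then injective. By Theorem~\ref{thm:rigid}, after one more cover, $f$ is conjugation by a homeomorphism $\psi$.

Take a punctured disk in $B$ on which two branch points collide. The monodromy of the tautological family over it has a power $T_{\tilde a}^k$ with $k>0$. By the first fact, $\psi T_{\tilde a}\psi^{-1}$ is a right twist, so $\psi$ preserves orientation. After a change of marking, the two families therefore have the same monodromy. Every point of $B$ lies on an algebraic curve in $B$, and the tautological family is non-isotrivial over the normalization of this curve. The second fact finishes the proof.
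\end{proof}

\section{Flexibility in larger genus}\label{sec:flexible}

As soon as $h>g$, the surface $\Sigma_h$ contains an essential sphere with $2g+2$ holes. This gives injections which involve no double cover.

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
Let $n=2g+2$, and let $Y$ be a sphere with $n$ boundary components. Group these into $g+1$ pairs. Join $g$ of the pairs by annuli, and join the last pair by a surface of genus $h-g-1$ with two boundary components. The result is $\Sigma_h$.

Let $\Mod(Y)$ be the mapping class group of $Y$ relative to its boundary. Capping the boundary by punctured disks gives a central extension
\[ 1\to\Z^n\to\Mod(Y)\to\PMod(S_n)\to1, \]
where $\Z^n$ is generated by the boundary twists and $\PMod(S_n)$ is the subgroup fixing every puncture.

This extension splits. For each boundary component $\beta$ choose two further ones, and cap all the others by disks. This maps $\Mod(Y)$ to the mapping class group $\Z^3$ of a pair of pants. The coordinate corresponding to $\beta$ is a homomorphism which is $1$ on $T_\beta$ and $0$ on the other boundary twists. Together these homomorphisms form a retraction $\Mod(Y)\to\Z^n$, whose kernel $K$ maps isomorphically onto $\PMod(S_n)$.

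The kernel of $\Mod(Y)\to\Mod(\Sigma_h)$ consists of boundary multitwists \cite[Theorem~3.18]{FM}. Hence $K$ injects into $\Mod(\Sigma_h)$. A suitable torsion-free finite index subgroup $\Gamma<\SMod(\Sigma_g)$ is identified with a finite index subgroup of $\PMod(S_n)\cong K$. We obtain an injection $f\colon\Gamma\to\Mod(\Sigma_h)$.

Let $\Gamma'<\Gamma$ have finite index. We show that every finite order element $\phi$ commuting with $f(\Gamma')$ is trivial. The group $f(\Gamma')$ contains an element whose only pseudo-Anosov component is $Y$, so $\phi$ preserves $Y$. The mapping class of $S_n$ induced by $\phi$ commutes with $\Gamma'$, and in particular with a power of every Dehn twist. It therefore fixes every curve, and is trivial because $n\geq6$.

Realize $\phi$ by an isometry of a hyperbolic metric on $\Sigma_h$. It preserves the interior of the geodesic representative of $Y$, and its restriction to this interior has finite order and is isotopic to the identity. So the restriction is the identity, and hence so is $\phi$. In particular $f(\Gamma')$ commutes with no hyperelliptic involution.
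\end{proof}

\end{document}
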